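\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Simplicial volume of locally symmetric spaces]{A short proof that closed locally symmetric spaces of non-compact type have positive simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lafont and Schmidt on the positivity
of simplicial volume for closed locally symmetric spaces of non-compact type.
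The volume of a straight simplex is compared with that of a semialgebraic
simplex in a unit sphere. One argument covers all the spaces, and it uses
neither root systems nor the Jacobian estimate of Connell and Farb.
\end{abstract}

\maketitle

\section{Introduction}

Gromov's simplicial volume $\|M\|$ of a closed oriented manifold $M$ is the
infimal total weight of a real singular cycle representing the fundamental
class. Gromov \cite{Gr} asked whether it is positive for locally symmetric
spaces of non-compact type, and Lafont and Schmidt \cite{LS} showed that it
is. We give a new proof of their result.

\vskip 10pt

\noindent{\bf Main Theorem:} Let $X$ be a symmetric space of non-compact type.
There is a constant $c(X)>0$ such that every closed Riemannian manifold $M$
with universal cover $X$ satisfies $\|M\|\geq c(X)\Vol(M)$. In particular,
$\|M\|>0$.

\vskip 10pt

The existing proof has several parts. The proportionality principle, the
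product inequality and Borel's construction of cocompact lattices reduce the
problem to irreducible $X$. Rank one is covered by \cite{Th} and \cite{IY}. In
higher rank, Lafont and Schmidt straighten simplices by the barycenter method
of Besson, Courtois and Gallot \cite{BCG}. They then apply a Jacobian estimate
of Connell and Farb \cite{CF}, \cite{CFe}, which rests on a combinatorial
matching of eigenvalues (see also \cite{LW}). That estimate excludes
$SL_3(\R)/SO_3(\R)$, which needs a separate argument. Bucher-Karlsson
\cite{B1} supplied one, having found a gap in the earlier work of Savage
\cite{Sa}. More recently, Tamburelli \cite{Ta} has used negative Ricci
curvature to bound the volumes of projective simplices in irreducible divisible
convex domains. This gives another proof for those symmetric spaces that are
such domains.

Like these authors, we use Thurston's method and construct straight simplices
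of bounded volume. Like Lafont and Schmidt, we obtain the simplices by
minimizing weighted sums of convex functions. Our functions are squared norms
in a linear representation, so a straight simplex $\sigma$ comes with a map $w$
into a unit sphere, which records the normalized minimal vector. The volume
bound then follows from three observations.
\begin{itemize}
\item A commutator identity bounds the curvature of $X$ along $\sigma$ by the
derivative of $w$.
\item Since $X$ has negative Ricci curvature, this bounds the Jacobian of
$\sigma$ by a multiple of the Jacobian of $w$.
\item The map $w$ is semialgebraic of bounded complexity and has bounded image,
so its volume is bounded.
\end{itemize}
The pointwise bound on the Jacobian of $\sigma$ by a constant, which is the hard
step in the earlier proof, is never needed.

To our knowledge the comparison of $\sigma$ with $w$ is new, but its ingredients
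have precedents. Minimal vectors come from Kempf and Ness \cite{KN} and, over
the reals, from Richardson and Slodowy \cite{RS}. The commutator identity is a
form of the familiar curvature computation for the horizontal distribution of a
Riemannian submersion \cite{ON}. The second observation uses an estimate on
doubly stochastic matrices of a kind common in matrix scaling (compare
\cite{LSW}). The third is standard integral geometry \cite{YC}. Semialgebraic
finiteness was already used to bound characteristic classes of flat bundles, by
Gromov \cite{Gr} and by Bucher-Karlsson \cite{B2}.

\section{Background}

Besides calculus and linear algebra, we need Thurston's straightening argument,
the Cartan decomposition, and one textbook fact about semialgebraic sets.

\subsection{Simplicial volume}

For a closed, connected, oriented manifold $M$, one sets
$$\|M\|=\inf\Big\{\sum_j|a_j| \ :\ \sum_j a_jf_j
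\text{ is a real singular cycle representing }[M]\Big\}.$$
For non-orientable $M$, one takes half the simplicial volume of the orientation
cover. If $M'\to M$ is a covering of finite degree $r$, then summing the lifts
of each simplex shows that $\|M'\|\leq r\|M\|$.

\subsection{Thurston's approach}

Let $\Delta^k=\{t\in\R^{k+1}: t_i\geq0,\ \sum t_i=1\}$. If $f$ is a smooth map
from the interior of $\Delta^k$ to a Riemannian manifold, we write
$$\Jac f=\sqrt{\det(df^{T}df)},\qquad \Vol(f)=\int_{\Delta^k}\Jac f.$$

\begin{Lem}[Thurston \cite{Th}]\label{thurston}
Let $M=\Gamma\backslash X$ be a closed oriented $n$-manifold of non-positive
curvature, with universal cover $X$. Suppose that every tuple $x_0,\dots,x_k$
of points of $X$ is assigned a map $[x_0,\dots,x_k]:\Delta^k\to X$, in such a
way that:
\begin{enumerate}
\item each map $[x_0,\dots,x_k]$ is smooth;
\item $[\gamma x_0,\dots,\gamma x_k]=\gamma\circ[x_0,\dots,x_k]$ for all
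$\gamma\in\Gamma$;
\item the $i$-th face of $[x_0,\dots,x_k]$ is
$[x_0,\dots,\widehat{x_i},\dots,x_k]$;
\item $\Vol([x_0,\dots,x_n])\leq C$ for a constant $C$ independent of the $x_i$.
\end{enumerate}
Then $\|M\|\geq\Vol(M)/C$.
\end{Lem}

\begin{proof}
Lift a singular simplex $f$ in $M$ to a simplex $\tilde f$ in $X$, with vertices
$x_0,\dots,x_k$, and let $st(f)$ be the projection of $[x_0,\dots,x_k]$ to $M$.
By (2) and (3), $st$ is a well defined chain map. The geodesic homotopies from
$\tilde f$ to $[x_0,\dots,x_k]$ are equivariant and compatible with faces, so
the prism construction makes $st$ chain homotopic to the identity. Hence if
$\sum a_jf_j$ represents $[M]$, so does the smooth cycle $\sum a_j\,st(f_j)$.
Integrating the volume form over it gives $\Vol(M)\leq C\sum|a_j|$.
\end{proof}

\subsection{Locally symmetric spaces}\label{symm}

We recall some basic facts; see \cite[Chapters IV--VI]{He}. Let $X$ be an
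$n$-dimensional symmetric space of non-compact type. The group $G=\Isom(X)^0$
is semisimple with trivial center, and has finite index in $\Isom(X)$. Write
$X=G/K$, and let $\fg=\fk\oplus\fp$ be the Cartan decomposition, so that
$$[\fp,\fp]\subset\fk,\qquad[\fp,\fk]\subset\fp.$$

Give $\fg$ the inner product $-B(\cdot,\theta\,\cdot)$, where $B$ is the Killing
form and $\theta$ the Cartan involution, and fix an orthonormal basis. The
adjoint representation identifies $G$ with the closed subgroup $\Aut(\fg)^0$ of
$SL_N(\R)$, where $N=\dim\fg$. The elements of $K$, $\fk$ and $\fp$ become
orthogonal, skew-symmetric and symmetric matrices, respectively. On matrices we
always use the inner product $\langle A,A'\rangle=\tr(A^TA')$ and its norm
$|\cdot|$. On $\fg$ this agrees with the inner product just chosen.

Give $X$ the $G$-invariant metric defined by this inner product on $\fp$. It has
non-positive curvature, and its geodesics are the curves $s\mapsto h\exp(sU)K$
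with $h\in G$ and $U\in\fp$. For $U\in\fp$, the operator $\ad U$ is symmetric
and exchanges $\fk$ and $\fp$, so its restriction to $\fp$ carries half of its
squared norm. Thus for any orthonormal basis $U_1,\dots,U_n$ of $\fp$,
\begin{equation}\label{ricci}
2\sum_{j=1}^n\big|[U,U_j]\big|^2=|U|^2.
\end{equation}
Geometrically, this says that $X$ has constant Ricci curvature $-1/2$.

Finally, put $P=\exp\fp$. The map $h\mapsto hK$ is a diffeomorphism $P\to X$.
The set $P$ consists exactly of the symmetric positive definite automorphisms of
$\fg$, because the logarithm of such an automorphism is a symmetric derivation,
and so lies in $\fp$.

\subsection{Semialgebraic sets}

A subset of a Euclidean space is \emph{semialgebraic} if it is a finite union of
sets defined by finitely many polynomial equations and inequalities. The
description just given shows that $P$ is semialgebraic. We will use the
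following consequence of cell decomposition \cite[Chapter 3, \S3]{vdD}.

\begin{Thm}\label{finite}
Let $\Sigma\subset\R^a\times\R^b$ be semialgebraic. There is an integer $m$ such
that, for every $p\in\R^a$, the fiber $\{x\in\R^b:(p,x)\in\Sigma\}$ has at most
$m$ connected components, and hence at most $m$ isolated points.
\end{Thm}

\section{Proof of the Main Theorem}

Passing to a finite cover, we may assume that $M=\Gamma\backslash X$ with
$\Gamma\subset G$. In particular $M$ is orientable. We may also use the metric
of Section \ref{symm}, since any two $G$-invariant volume forms on $X$ are
proportional. It therefore suffices to prove:

\vskip 5pt

\noindent{\bf Claim:} There are simplices $[x_0,\dots,x_k]$ in $X$ having
Properties (1)--(4) of Lemma \ref{thurston}, with $C$ depending only on $X$.

\vskip 5pt

We build them from the natural representation $\rho$ of $GL_N(\R)$ on
$$V=\Lambda^1\R^N\otimes\Lambda^2\R^N\otimes\dots\otimes\Lambda^{N-1}\R^N.$$
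The standard basis $e_1,\dots,e_N$ of $\R^N$ induces a basis of $V$, which we
declare orthonormal. Then $\rho(g^T)=\rho(g)^T$. So $\rho$ preserves
orthogonality, and its derivative $\rho_*$ preserves symmetry and skew-symmetry.
The reason for choosing $V$ is part (b) of the next lemma.

\begin{Lem}\label{rep}
Let $g\in SL_N(\R)$, and let $Y$ be a skew-symmetric $N\times N$ matrix. Then:
\begin{enumerate}
\item[(a)] $|\rho(g)|$ is at least the largest singular value of $g$;
\item[(b)] $|\rho_*(Y)\rho(g)|^2\geq \dfrac{|Y|^2\,|\rho(g)|^2}{2\dim V}$.
\end{enumerate}
\end{Lem}

\begin{proof}
After multiplying $g$ on both sides by orthogonal matrices, and conjugating $Y$
accordingly, we may assume that $g$ is diagonal with entries
$s_1\geq\dots\geq s_N>0$. Then $\rho(g)$ is diagonal. Its largest entry is
$s=\prod_{r=1}^{N-1}(s_1\cdots s_r)$, attained at the basis vector
$$v=e_1\otimes(e_1\wedge e_2)\otimes\dots\otimes(e_1\wedge\dots\wedge e_{N-1}).$$
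Since $\det g=1$, each product $s_1\cdots s_r$ is at least $1$. So $s\geq s_1$,
which proves (a).

The diagonal of $Y$ vanishes. Hence $\rho_*(Y)v$ is the sum, over all triples
$i\leq r<j$, of $Y_{ji}$ times the tensor obtained from $v$ by changing $e_i$ to
$e_j$ in the $r$-th factor. Up to sign these tensors are distinct basis vectors,
so
$$|\rho_*(Y)v|^2=\sum_{i<j}(j-i)Y_{ji}^2\geq\tfrac12|Y|^2.$$
Now (b) follows, because
$|\rho_*(Y)\rho(g)|\geq|\rho_*(Y)\rho(g)v|=s\,|\rho_*(Y)v|$ and
$s^2\geq|\rho(g)|^2/\dim V$.
\end{proof}

Given points $x_i=g_iK$ for $0\leq i\leq k$, and $t\in\R^{k+1}\setminus\{0\}$,
define a function on $X$ by
$$F_t(hK)=\sum_{i=0}^k t_i^2\,|\rho(h^{-1}g_i)|^2 .$$
As $\rho(K)$ is orthogonal, this does not depend on the representatives $h$ and
$g_i$. By Lemma \ref{rep}(a), $F_t$ is proper. The same inequality shows that
$\rho_*(U)\neq0$ for non-zero $U\in\fp$, since $\exp(\R U)$ is unbounded. The
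second derivative of $F_t$ along the geodesic $s\mapsto h\exp(sU)K$, at $s=0$,
is therefore
$$4\sum_i t_i^2\,|\rho_*(U)\rho(h^{-1}g_i)|^2>0 .$$
So $F_t$ has exactly one critical point, and it is a non-degenerate minimum.

\begin{Def}
The \emph{straight simplex} $[x_0,\dots,x_k]$ sends $t\in\Delta^k$ to the point
of $X$ at which $F_t$ is minimal.
\end{Def}

\noindent{\bf Properties (1)--(3):} Straight simplices are smooth,
$G$-equivariant, and compatible with faces.

\begin{proof}
By the implicit function theorem, the non-degenerate critical point depends
smoothly on $t\in\R^{k+1}\setminus\{0\}$. The element $h^{-1}g_i$ is unchanged
when $h$ and $g_i$ are multiplied on the left by the same element of $G$, which
gives equivariance. Setting $t_i=0$ deletes $x_i$ from the definition of $F_t$,
which gives compatibility with faces.
\end{proof}

\noindent{\bf Property (4):} The volume of $\sigma=[x_0,\dots,x_n]$ is bounded
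by a constant depending only on $X$.

\begin{proof}
We work on the interior of $\Delta^n$. Write $x_i=g_iK$ and $\sigma(t)=h(t)K$
with $g_i,h(t)\in P$, so that $h$ is smooth. The constants $C_0,\dots,C_3$ below
depend only on $X$.

\vskip 5pt
\noindent\emph{Step 1: a map to the sphere.}
Let $W$ be the orthogonal sum of $n+1$ copies of $\End(V)$. We let $A\in\fg$ act
on $W$ by multiplying each component on the left by $\rho_*(A)$, and denote this
operator again by $A$. Elements of $\fp$ act symmetrically, and elements of
$\fk$ act skew-symmetrically. Fix $C_0$ with $|Az|\leq C_0|A||z|$ for all
$A\in\fg$ and $z\in W$. Define
$$w(t)=\lambda(t)\,\Big(t_0\,\rho(h(t)^{-1}g_0),\ \dots,\
t_n\,\rho(h(t)^{-1}g_n)\Big)\in W,$$
where $\lambda(t)>0$ is chosen so that $|w(t)|=1$.

The derivative of $F_t$ along $s\mapsto h(t)\exp(sU)K$, at $s=0$, is
$-2\lambda^{-2}\langle Uw,w\rangle$. So the condition that $h(t)K$ be the
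critical point of $F_t$ reads
\begin{equation}\label{critical}
\langle Uw,w\rangle=0\qquad\text{for all }U\in\fp .
\end{equation}

Let $\xi$ be a tangent vector to $\Delta^n$ at $t$, and write
$h^{-1}dh(\xi)=U+Z$ with $U\in\fp$ and $Z\in\fk$. If we identify
$T_{\sigma(t)}X$ isometrically with $\fp$ by means of $h(t)$, then
$U=d\sigma(\xi)$. Differentiating the definition of $w$ gives
\begin{equation}\label{derivative}
dw(\xi)=Sw-Zw,\qquad S=D-U,
\end{equation}
where $D$ multiplies the $i$-th component of $W$ by the scalar
$d\log(\lambda t_i)(\xi)$. Operators such as $D$ are symmetric, and they commute
with each other and with $\fg$. In particular $S$ is symmetric, and
$[S,Y]=-[U,Y]\in\fp$ for all $Y\in\fk$.

\vskip 5pt
\noindent\emph{Step 2: $w$ controls the curvature.} We show that any two tangent
vectors $\xi,\xi'$ at $t$ satisfy
\begin{equation}\label{curvature}
\big|[d\sigma(\xi),d\sigma(\xi')]\big|\leq C_1\,|dw(\xi)|\,|dw(\xi')| .
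\end{equation}

Let $Y\in\fk$, and let $A$ be either $S$ or an element of $\fp$. Then $A$ is
symmetric, $Y$ is skew-symmetric, and $[A,Y]\in\fp$. By \eqref{critical},
$$2\langle Aw,Yw\rangle=\langle[A,Y]w,w\rangle=0.$$
Thus $\fk w$ is orthogonal both to $\fp w$ and to the vector $z:=Sw$.
Differentiating \eqref{critical} shows that $dw(\xi)$ is orthogonal to $\fp w$.
Since $dw(\xi)=z-Zw$ by \eqref{derivative}, we conclude that
\begin{equation}\label{horizontal}
z\perp\fp w\qquad\text{and}\qquad|z|\leq|dw(\xi)|.
\end{equation}
Define $U'$, $S'$ and $z'$ in the same way from $\xi'$, so that
\eqref{horizontal} also holds for $z'$ and $\xi'$.

Now take $Y=[U,U']\in\fk$. As an operator on $W$ it equals $[S,S']$, so
$Yw=Sz'-S'z$. Therefore
\begin{align*}
|Yw|^2&=\langle z',SYw\rangle-\langle z,S'Yw\rangle\\
&=\langle z',Yz+[S,Y]w\rangle-\langle z,Yz'+[S',Y]w\rangle\\
&=2\langle z',Yz\rangle .
\end{align*}
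The commutator terms vanish by \eqref{horizontal}, because $[S,Y]$ and $[S',Y]$
lie in $\fp$. Applying Lemma \ref{rep}(b) to each component of the unit vector
$w$, we obtain
$$\frac{|Y|^2}{2\dim V}\leq|Yw|^2\leq 2C_0\,|Y|\,|z|\,|z'| .$$
Together with \eqref{horizontal}, this proves \eqref{curvature} with
$C_1=4C_0\dim V$.

\vskip 5pt
\noindent\emph{Step 3: the curvature controls the Jacobian.} We show that
\begin{equation}\label{jacobian}
\Jac\sigma\leq C_2\,\Jac w .
\end{equation}

It is enough to consider a point where $d\sigma$ is invertible. There the
formula $q(d\sigma(\xi))=C_1|dw(\xi)|^2$ defines a non-negative quadratic form
$q$ on $\fp$, with
$$\det q=C_1^{\,n}\,(\Jac w/\Jac\sigma)^2 .$$
Choose an orthonormal basis $U_1,\dots,U_n$ of $\fp$ diagonalizing $q$, and put
$q_i=q(U_i)$ and $p_{ij}=2\,|[U_i,U_j]|^2$. By \eqref{ricci}, every row and every
column of the symmetric matrix $(p_{ij})$ sums to $1$. By \eqref{curvature},
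$p_{ij}\leq2q_iq_j$. In particular every $q_i$ is positive.

Convexity of $x\log x$ gives $\sum_jp_{ij}\log p_{ij}\geq-\log n$ for each $i$,
where $0\log0=0$. Hence
$$-n\log n\leq\sum_{i,j}p_{ij}\log p_{ij}
\leq\sum_{i,j}p_{ij}\log(2q_iq_j)=n\log2+2\log\det q .$$
So $\det q\geq(2n)^{-n/2}$, which is \eqref{jacobian} with
$C_2=(2n)^{n/4}C_1^{\,n/2}$.

\vskip 5pt
\noindent\emph{Step 4: $w$ has bounded volume.}
Fix orthonormal coordinates on $W$, and let $\pi:W\to\R^n$ be the projection
onto any $n$ of them. Let $\Sigma$ be the set of tuples
$$(g_0,\dots,g_n,y\,;\,t,h,\lambda)\in
P^{n+1}\times\R^n\times\operatorname{int}\Delta^n\times P\times(0,\infty)$$
for which the vector $u=\lambda\,\big(t_i\,\rho(h^{-1}g_i)\big)_{i=0}^n$
satisfies
$$|u|^2=1,\qquad \langle Uu,u\rangle=0\ \text{ for $U$ in a basis of }\fp,
\qquad\pi(u)=y .$$
These equations are polynomial, since $\det h=1$. So $\Sigma$ is semialgebraic,
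and it does not depend on $\sigma$.

Because $F_t$ has only one critical point, the first two conditions hold exactly
when $h=h(t)$ and $\lambda=\lambda(t)$, and then $u=w(t)$. The fiber of $\Sigma$
over $(g_0,\dots,g_n,y)$ is therefore homeomorphic to $(\pi\circ w)^{-1}(y)$. By
Theorem \ref{finite}, this set has at most $m$ isolated points, with $m$
independent of the $g_i$ and of $y$. As there are finitely many $\pi$, we may
use the same $m$ for all of them.

A point where $\Jac(\pi\circ w)\neq0$ is isolated in its fiber, by the inverse
function theorem. Also, $\pi\circ w$ takes values in $[-1,1]^n$. The change of
variables formula, with multiplicities, gives
$$\int_{\Delta^n}\Jac(\pi\circ w)\leq2^nm .$$
By the Cauchy--Binet formula, $(\Jac w)^2=\sum_\pi\Jac(\pi\circ w)^2$, so
$\Jac w\leq\sum_\pi\Jac(\pi\circ w)$. Hence
$$\Vol(w)\leq C_3:=\binom{\dim W}{n}\,2^nm .$$
Integrating \eqref{jacobian} now yields $\Vol(\sigma)\leq C_2C_3$.
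\end{proof}

This establishes the Claim, and the Main Theorem follows from Lemma
\ref{thurston}.

\section{Applications}

The consequences of positivity are surveyed in \cite[Section 4]{LS}. We record
two. Both are known, but they can now be obtained without the estimate of
\cite{CF}. Let $M$ be as in the Main Theorem, oriented and of dimension $n$.

\subsection{Degree theorem}

Let $L$ be a closed oriented Riemannian $n$-manifold with Ricci curvature at
least $-(n-1)$, and let $f:L\to M$ be continuous. Gromov \cite{Gr} showed that
$|\deg f|\,\|M\|\leq\|L\|\leq c_n\Vol(L)$, where $c_n$ depends only on $n$.
Therefore
$$|\deg f|\leq\frac{c_n}{c(X)}\cdot\frac{\Vol(L)}{\Vol(M)} .$$
This is the degree theorem of Connell and Farb for closed manifolds, with no
restriction on the local factors of $M$. Taking $f$ to be the identity shows
that $M$ has positive minimal volume.

\subsection{Bounded cohomology}

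Integrating the volume form over straightened simplices defines a singular
cocycle on $M$. It is bounded by Property (4), and it takes the value $\Vol(M)$
on $[M]$. So the comparison map $H^n_b(M;\R)\to H^n(M;\R)$ is onto.

\section{Concluding remarks}

The absence of a Euclidean factor is essential in Step 3, through the identity
\eqref{ricci}: a Euclidean direction would commute with all of $\fp$, and
\eqref{curvature} would say nothing about it. We made no attempt to optimize
the constant $c(X)$.

Steps 1, 2 and 4 apply to straight simplices of any dimension. This suggests an
approach to Dupont's problem of finding bounded representatives for all
continuous cohomology classes of $G$ (see \cite{LW}), which we do not pursue
here.

\vskip 5pt

\noindent{\bf Question:} Does \eqref{curvature} give a uniform bound on the
integral of each $G$-invariant $k$-form over the straight $k$-simplices?

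\vskip 5pt

Step 3, in contrast, is a statement about the curvature tensor at a single
point. A conjecture attributed to Gromov (see \cite{Sa}, \cite{LS}) predicts
positive simplicial volume for all closed manifolds of non-positive sectional
curvature and negative Ricci curvature.

\vskip 5pt

\noindent{\bf Question:} Do such manifolds admit a substitute for the map $w$?

\end{document}
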